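\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hI}{\mathring{I}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\bR}{\bar{R}}
\newcommand{\musrb}{\mu_{\mathrm{SRB}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title{Uniform Escape Asymptotics and Cutoff\\ for Intermittent Maps with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an intermittent map of the interval with a fixed hole away from the neutral fixed point, the surviving mass is known to decay polynomially and to concentrate at that point. We determine its asymptotics uniformly in the size and the position of the hole. Up to a factor $1+o(1)$, the surviving mass is the sum of an exponential term and a polynomial term, and its distribution is the corresponding mixture of the SRB measure and the point mass at the origin. The holes are intervals subject to a scale invariant condition on their endpoints. They need not be Markov, and they may shrink to any point, including the neutral one. As a consequence, the conditioned distribution jumps from the SRB measure to the point mass at an explicit cutoff time, and we compute the profile of the transition. We also treat fixed Borel holes with non-empty interior, which may accumulate at the origin, and show that positive measure alone is not sufficient.
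\end{abstract}

\section{Introduction and setting}

Dynamical systems with holes go back to Pianigiani and Yorke \cite{PY}. The two basic objects are the mass that has not escaped by time $t$ and the distribution of that mass after normalization. For uniformly expanding maps with small holes, the mass decays exponentially. Its distribution tends to an absolutely continuous conditionally invariant measure, which in turn tends to the Sinai--Ruelle--Bowen (SRB) measure as the hole closes; see \cite{LM} and the survey \cite{DY}. It is therefore immaterial whether time goes to infinity before or after the hole shrinks.

Demers and Fernandez \cite{DF} found that a neutral fixed point changes this picture. For the maps of \cite{LSV} with a Markov hole away from the origin, they proved that the surviving mass decays polynomially and that its distribution tends to the point mass $\delta_0$, however small the hole. The two limits no longer commute. Demers and Todd \cite{DT} extended the analysis to geometric potentials. Su \cite{Su} removed the Markov assumption for the SRB measure, and Bunimovich and Su \cite{BS} obtained an asymptotic expansion for small holes. More recently, Duvall \cite{Du} derived exact asymptotics and renewal laws under regularity hypotheses on the induced hole. Wang and Su \cite{WS} treated all holes with non-empty interior that are bounded away from the origin, and proved conditional limit theorems. In these estimates the hole is fixed while time goes to infinity. Holes containing the origin, for which escape is exponential, are studied in \cite{FMS,BT}.

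At the other extreme, when the hole shrinks and time is of the order of the inverse of its measure, the escape time is asymptotically exponential \cite{FFTV}. Bruin, Demers and Todd \cite{BDT} showed that subexponential mixing forces a phase transition between the two regimes. They work on a logarithmic scale, at times that are powers of the measure of the hole. To our knowledge, neither the surviving mass nor its distribution has been determined across the transition.

This paper gives one asymptotic formula that is valid in all regimes at once (Theorems~\ref{thm:escape} and~\ref{thm:convergence}). It holds uniformly over a class of intervals containing every hole considered in \cite{DF}. It shows when and how the instability discovered there appears. If $1/\lambda$ is the mean escape time, the survivors are distributed according to the SRB measure until a time of order $\lambda^{-1}\log\lambda^{-1}$, and according to $\delta_0$ afterwards. For Lebesgue initial distribution and holes shrinking to a typical point, we identify the transition exactly, in a window of width $\lambda^{-1}$ (Corollary~\ref{cor:cutoff}). We then consider fixed holes of arbitrary shape.

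Several ideas are borrowed. A uniform approximation by an exponential term plus a single-big-jump term is known for geometric sums of independent variables, in the transition from heavy traffic to heavy tails in queueing theory \cite{OBG,DK}. Here the summands depend on each other and on the stopping time, and we also follow the position of the survivors. The block argument of Lemma~\ref{lem:N} is in the tradition of \cite{GS,Ab}. Comparison with a smaller Markov hole is used in \cite{Su}. The decomposition by the last visit to the inducing set, and the function $\Phi_H$ below, appear in \cite{WS}; see also \cite{Du}.

\subsection{Setting}

Fix $0<\gamma<1$, put $\beta=1/\gamma$ and $I=[0,1)$, and let
\[
T(x)=\begin{cases} x+2^\gamma x^{1+\gamma}&\text{if } x\in[0,\frac12),\\ 2x-1&\text{if } x\in[\frac12,1).\end{cases}
\]
We write $T_L,T_R$ for the two branches, $m$ or $|\cdot|$ for Lebesgue measure, $\Lp$ for the transfer operator of $T$ with respect to $m$, and $h$ for the density of the invariant probability $\musrb$. Let $a_n=T_L^{-n}(\frac12)$, $Y=J_0=[\frac12,1)$, and $J_n=[a_n,a_{n-1})$ for $n\geq1$.

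As in \cite{DF}, the initial distribution $\mu_f=f\,dm$ is a probability such that
\begin{equation}\label{eq:order}
0<\inf_{x\in(0,x_0)}x^\alpha f(x)\leq\sup_{x\in(0,1)}x^\alpha f(x)<+\infty
\end{equation}
for some $x_0\in(0,1)$ and $\alpha\in[0,1)$. We put $b=(1-\alpha)/\gamma$. Lebesgue measure corresponds to $\alpha=0$ and $\musrb$ to $\alpha=\gamma$.

Given a Borel set $H\subset I$, the hole, let $\tau(x)=\min\{t\geq0:T^tx\in H\}$ and $\hI^t=\{\tau>t\}$. The density of the survivors at time $t$ and their normalized distribution are
\[
g_t=\Lp^t(f1_{\hI^t}),\qquad d\nu_t=\frac{g_t\,dm}{\mu_f(\hI^t)}.
\]
The results involve two characteristics of the hole. The first is the inverse of the mean escape time,
\[
\lambda_H=\Big(\int_I\tau\,dm\Big)^{-1}.
\]
The second is the expected number of sojourns in $[0,\frac12)$ that begin before escape and have length greater than $t$:
\[
\Phi_H(t)=\int_0^{a_t}\Psi\,dm,\qquad\text{where}\quad \Psi(x)=f(x)+\tfrac12\,G\Big(\frac{1+x}2\Big),\quad G=\sum_{t\geq0}g_t .
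\]
We often omit the subscript $H$.

For $\zeta\in(0,1]$, let $\cH_\zeta$ be the class of non-empty intervals $H=[u,v)\subset I$ such that
\begin{equation}\label{eq:class}
u,v\notin\big[0,\zeta|H|\big)\cup\big(\tfrac12,\tfrac12+\zeta|H|\big).
\end{equation}
Since $|J_n|\leq a_n$, all the holes of \cite{DF}, of every generation and in every position, belong to the single class $\cH_1$. All sufficiently small intervals centered at a given point of $(0,1)$ belong to $\cH_{1/2}$. We set $\chi_H=0$ if $u\leq\frac12<v$, in which case the hole blocks the way back to the origin, and $\chi_H=1$ otherwise.

The notation $A\lesssim B$ means $A\leq CB$ for a constant $C$, and $A\approx B$ means $A\lesssim B\lesssim A$. We write $A\sim B$ if $A/B\to1$. For holes in $\cH_\zeta$, constants depend only on $\gamma$, $f$ and $\zeta$.

\section{Statement of Results}

\subsection{Results that are uniform in the hole}

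In this subsection, $\zeta$ is fixed and $f$ is a probability density that satisfies \eqref{eq:order} and is continuous almost everywhere. This includes the log-H\"older densities of \cite{DF}. Put
\[
S_H(t)=e^{-\lambda_Ht}+\big(1-e^{-\lambda_Ht}\big)\Phi_H(t).
\]

\begin{Thm}\label{thm:escape}
We have
\[
\lim_{t\to+\infty}\ \sup_{H\in\cH_\zeta}\left|\frac{\mu_f(\hI^t)}{S_H(t)}-1\right|=0 .
\]
Moreover, uniformly in $H=[u,v)\in\cH_\zeta$ and in integers $t\geq1/\lambda_H$,
\begin{equation}\label{eq:sizes}
\lambda_H\approx\min\{v,|H|v^{-\gamma}\},\qquad \Phi_H(t)\approx t^{-\frac{1-\alpha}\gamma}+\frac{\chi_H}{\lambda_H}\,t^{-\frac1\gamma}.
\end{equation}
If $\chi_H=1$ and $H$ shrinks to a point $z\in[0,1]\setminus\bigcup_{k\geq1}T^{-k}\{\frac12\}$, then, uniformly in $t\geq1/\lambda_H$,
\begin{equation}\label{eq:exact}
\Phi_H(t)\sim\mu_f\big([0,a_t)\big)+\frac{h(\frac12)}{4\lambda_H}\,(\gamma t)^{-\frac1\gamma}.
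\end{equation}
\end{Thm}

For a fixed hole this gives the estimate $\mu_f(\hI^t)\approx t^{-(1-\alpha)/\gamma}$ of \cite{DF}, and for $\lambda_Ht$ bounded it gives the exponential law. No relation between $t$ and $H$ is assumed. The values $z=0$ and $z=\frac12$ are allowed in \eqref{eq:exact}. When $0<\alpha<\gamma$ and $\chi_H=1$, a small hole displays three successive regimes: exponential decay, then decay with exponent $1/\gamma$, and only for $t\gg\lambda_H^{-\gamma/\alpha}$ the exponent $(1-\alpha)/\gamma$.

The two terms of $S_H$ describe two populations of survivors, which occupy different parts of the interval.

\begin{Thm}\label{thm:convergence}
Let $p_H(t)=e^{-\lambda_Ht}/S_H(t)$. For every $x_1\in(0,1)$,
\[
\lim_{t\to+\infty}\ \sup_{H\in\cH_\zeta}\int_{x_1}^1\Big|\frac{d\nu_t}{dm}-p_H(t)\,h\Big|\,dm=0 .
\]
Consequently $\nu_t-p_H(t)\musrb-(1-p_H(t))\delta_0\to0$ weakly, uniformly in $H\in\cH_\zeta$.
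\end{Thm}

\begin{Cor}\label{cor:cutoff}
Consider a sequence of pairs $(H,t)$ with $H\in\cH_\zeta$, $|H|\to0$ and $t\to+\infty$. Let $\Lambda=\log(1/\lambda_H)$. Put $b_*=\min\{1-\alpha,1-\gamma\}/\gamma$ if $\chi_H=1$, and $b_*=b$ if $\chi_H=0$. Let $t_H=b_*\Lambda/\lambda_H$.
\begin{enumerate}
\item[(a)] If $\limsup t/t_H<1$, then $\nu_t\to\musrb$ in total variation. If $\liminf t/t_H>1$, then $\nu_t\to\delta_0$ weakly.
\item[(b)] Suppose that $\alpha<\gamma$ (for instance $f=1$), that $H$ shrinks as in \eqref{eq:exact}, and that
\[
\lambda_Ht-\frac{1-\gamma}\gamma\,\Lambda-\frac1\gamma\log\Lambda\longrightarrow s\in\mathbb R .
\]
Then $\nu_t\to p\,\musrb+(1-p)\,\delta_0$ weakly, where
\[
p=\Big(1+\tfrac14\,h(\tfrac12)\,(1-\gamma)^{-\frac1\gamma}\,e^{s}\Big)^{-1}.
\]
\end{enumerate}
\end{Cor}

Condition \eqref{eq:class} cannot simply be dropped. For $H=[0,a_n)$ the escape is exponential \cite{PY,FMS}, whereas $\Phi_H(t)\gtrsim t^{-b}$. We make no uniform claim about intervals that violate \eqref{eq:class}.

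\subsection{General holes: the role of the interior}

For a fixed hole, neither its shape nor its distance to the origin needs to be restricted, and $f$ needs no regularity.

\begin{Thm}\label{thm:fixed}
Let $H$ be a Borel set that contains an interval $U$ of positive length, and let $f$ be a density with $\sup x^\alpha f(x)<+\infty$. Then, for $t\geq1$,
\[
\mu_f(\hI^t)=\int_{[0,a_t)\cap\hI^t}\Psi\,dm+O(t^{-1-b}),\qquad \mu_f(\tau=t)\lesssim t^{-1-b},\qquad \sup_{n\geq0}\int_{J_n}g_t\,dm\lesssim t^{-1-b},
\]
and $\Psi(x)\lesssim x^{-\alpha}$. The constants depend on $H$ only through a lower bound on $|U|$.

If in addition \eqref{eq:order} holds and $\int_Hx^{-1-\gamma}dx<+\infty$, then, with constants depending on $H$ and for $t$ large,
\[
\mu_f(\hI^t)\sim\Phi_H(t)\approx t^{-b},\qquad \int x\,d\nu_t\lesssim\frac1t,\qquad 1-\frac{\mu_f(\hI^{t+1})}{\mu_f(\hI^t)}\lesssim\frac1t .
\]
\end{Thm}

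The local estimate in \cite{DF} carries an additional factor $\log t$, which its authors expected to be superfluous. When $\inf H>0$, Theorem~\ref{thm:fixed} follows readily from the estimates of Wang and Su \cite{WS}. What is added here is that $H$ may accumulate at the origin, together with the uniformity needed for Theorem~\ref{thm:escape}. The assumption on the interior cannot be weakened to positive measure.

\begin{Pro}\label{pro:counter}
Let $\mu_f=\musrb$ and let $e_t\to0$ be any positive sequence. There is a compact hole $H\subset(\frac12,1)$ of positive measure such that $\musrb(\hI^t)\geq e_t$ for all large $t$, and such that $\musrb$ is a weak limit point of $\{\nu_t\}$.
\end{Pro}

\section{Proofs}

\subsection{Preliminary estimates}

We discard the countable set of points whose orbit reaches $0$. We shall use the standard estimates \cite{LSV,Y}
\begin{equation}\label{eq:spacing}
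a_n\sim\tfrac12(\gamma n)^{-\beta},\qquad |J_n|\approx(n+1)^{-1-\beta}.
\end{equation}
Let $R$ be the first return time to $Y$, let $F=T^R$, and let $P$ be the transfer operator of $F$ with respect to $m$. Note that $\{R>s\}=T_R^{-1}[0,a_{s-1})$ for $s\geq1$.

For $x\in I$, let $0\leq t_0<t_1<\cdots$ be the times at which the orbit visits $Y$. Put $y_j=T^{t_j}x$, $r_0=t_0$, and $r_j=t_j-t_{j-1}=R(y_{j-1})$ for $j\geq1$. We call the $r_j$ \emph{letters}, and write $\F_k$ for the $\sigma$-algebra generated by $r_0,\dots,r_k$. A word $w=(r_1,\dots,r_k)$, possibly empty, defines a cylinder $[w]\subset Y$ and an inverse branch $\xi_w:Y\to[w]$ of $F^k$. We put $|w|=r_1+\dots+r_k$. The atoms of $\F_k$ are the intervals $T_L^{-n}[w]$.

We rely on the following classical facts \cite{LSV,Y,AD}.
\begin{enumerate}
\item[(F1)] $F'\geq2$, and the functions $\log(T_L^{-n}\circ\xi_w)'$ are Lipschitz on $Y$, uniformly in $n$ and $w$.
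\item[(F2)] On $Y$, the density $h$ is Lipschitz and bounded away from $0$. Let $\bR=1/\musrb(Y)$. The probability $\mu_Y$ with density $h_Y=\bR h1_Y$ is $F$-invariant, and $\int R\,d\mu_Y=\bR$. There is $\theta<1$ such that $|P^i\vf-h_Y\int\vf\,dm|_\infty\lesssim\theta^i\|\vf\|_{\mathrm{Lip}}$ for Lipschitz $\vf$ on $Y$.
\item[(F3)] $\Lp^t\vf\to h$ in $L^1(m)$ for every probability density $\vf$. Since $\Lp$ is a contraction, the convergence is uniform on compact sets of densities.
\end{enumerate}
Let $m_\alpha$ be the probability with density $(1-\alpha)x^{-\alpha}$. Both $\mu_f$ and $m$ are bounded by a multiple of $m_\alpha$.

\begin{Lem}\label{lem:mix}
Let $\mu\in\{m,m_\alpha,\mu_Y\}$, $A\in\F_k$ and $i\geq0$. The density of $(y_{k+i})_*(\mu|_A)$ on $Y$ is $\approx\mu(A)$, and it equals $\mu(A)h_Y(1+O(\theta^i))$.
\end{Lem}

\begin{proof}
We may assume that $A$ is an atom. By (F1), (F2) and $|J_n|\leq a_n$, the conditional law of $y_k$ has a density whose logarithm is Lipschitz with a uniform constant. Now apply (F2), and note that $P^i1\approx1$.
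\end{proof}

In particular $m[ww']\approx m[w]\,m[w']$, a one-letter cylinder has measure $m[r]\approx r^{-1-\beta}$, and $m_\alpha(T_L^{-n}[w])\approx(n+1)^{-1-b}m[w]$.

Call a word $w$ \emph{admissible} if some point of $[w]$ avoids $H$ at times $1,\dots,|w|$. Every block of consecutive letters of an admissible word is admissible. Let $\pi_k$ be the total Lebesgue measure of the admissible cylinders with $k$ letters, and put $\pi_{-1}=1$. The preimages of $y\in Y$ under $T^t$ are the points $T_L^{-n}\xi_wy$ with $n+|w|=t$. Hence
\begin{equation}\label{eq:words}
g_t\lesssim\sum_{\substack{n+|w|=t\\ w\text{ admissible}}}(n+1)^{-1-b}\,m[w]\qquad\text{on }Y.
\end{equation}

\subsection{Fixed holes - proof of Theorem~\ref{thm:fixed}}

The interval $T_R^{-1}U$ contains the cylinder of a non-empty word $w_0$, which can be taken from a finite list depending only on a lower bound on $|U|$. No admissible word contains $w_0$ as a block. By Lemma~\ref{lem:mix}, whatever the earlier letters, the next ones spell $w_0$ with conditional probability $\gtrsim m[w_0]$. Thus $\pi_k\lesssim\sigma^k$ for some $\sigma<1$.

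Consider a term of \eqref{eq:words} with $w=(r_1,\dots,r_k)$. One of the numbers $n,r_1,\dots,r_k$ is at least $t/(k+1)$. Fix its position $i\in\{0,\dots,k\}$. This number is determined by the others, and since $b\leq\beta$ it contributes a factor $\lesssim(t/(k+1))^{-1-b}$. Summing over the other numbers gives a factor $\lesssim\pi_{i-1}\pi_{k-i}\lesssim\sigma^k$. Summing over $i$ and $k$, we obtain
\begin{equation}\label{eq:supY}
\sup_Yg_t\lesssim(t+1)^{-1-b}.
\end{equation}
Let $\psi_k(x)=\frac12g_k(\frac{1+x}2)$. Then $\psi_k\lesssim(k+1)^{-1-b}$, and $\Psi=f+\sum_k\psi_k\lesssim x^{-\alpha}$.

Let $A_s=[0,a_s)\cap\hI^s$. These sets decrease with $s$. We claim that, for $s\geq1$,
\begin{equation}\label{eq:ladder}
m_\alpha(A_{s-1}\setminus A_s)\lesssim s^{-1-b},\qquad m(A_{s-1}\setminus A_s)\lesssim s^{-1-\beta}.
\end{equation}
A point of $A_{s-1}\setminus A_s$ either lies in $J_s$, or has $\tau=s$ and is of the form $T_L^{-n}y$ with $y\in Y$ and $n>s$. In the second case $T_L^{-(n-s)}y\in H$, and $T_L^{-i}y\notin H$ for $n-s<i\leq n$. For a given $y$, two such values of $n$ therefore differ by more than $s$. Integrating over $y$ bounds the $m_\alpha$-measure by a multiple of $\sum_{i\geq1}(is)^{-1-b}$. This proves the first estimate, and the second is the case $\alpha=0$.

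Decomposing according to the last visit to $Y$ up to time $t$ gives
\[
\mu_f(\hI^t)=\int_Yg_t\,dm+\int_{A_t}f\,dm+\sum_{k=0}^{t-1}\int_{A_{t-k-1}}\psi_k\,dm .
\]
By \eqref{eq:supY} and \eqref{eq:ladder}, this differs from $\int_{A_t}\Psi\,dm$ by at most a multiple of
\[
t^{-1-b}+t^{-1-\beta}\sum_{k\leq t/2}(k+1)^{-b}+t^{-1-b}\sum_{t/2<k<t}a_{t-k-1}+a_t\sum_{k\geq t}k^{-1-b}\ \lesssim\ t^{-1-b}.
\]
Here we used $\beta>1$ and $(k+1)^{-b}\lesssim t^{\beta-b}(k+1)^{-\beta}$. This is the first assertion. The bound on $\mu_f(\tau=t)$ follows by subtracting the formulas at times $t-1$ and $t$ and using \eqref{eq:ladder}. For $n\geq1$, the same decomposition gives
\[
\int_{J_n}g_t\,dm\leq\mu_f(J_{n+t})+\sum_{k<t}|J_{n+t-k-1}|\sup\psi_k\lesssim t^{-1-b},
\]
and the case $n=0$ is \eqref{eq:supY}.

Finally, $\int_Hx^{-1-\gamma}dx<+\infty$ means that the numbers $\omega_i=|H\cap J_i|/|J_i|$ are summable. By (F1),
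\[
m_\alpha\big([0,a_t)\setminus A_t\big)\lesssim\sum_{n>t}n^{-1-b}\sum_{i\geq n-t}\omega_i=o(t^{-b}).
\]
Under \eqref{eq:order} we have $\Phi(t)\approx t^{-b}$, so $\mu_f(\hI^t)\sim\Phi(t)$. The last two assertions follow from the local bounds and $\sum a_n<+\infty$. \qed

\subsection{Small holes: the number of returns before escape}

From now until the end of Section~\ref{sec:cor}, $H=[u,v)\in\cH_\zeta$ and $f$ is as in Theorem~\ref{thm:escape}.

Let $K_j$ be the event that the orbit meets $H$ at a time in $(t_{j-1},t_j]$, where $t_{-1}=-1$, and let $N=\min\{j\geq0:K_j\text{ occurs}\}$. Put $\Theta_r=\bigcup_{i<r}T^i(H\cap J_i)\subset Y$. This set is a union of at most two intervals, because it equals $Y$ as soon as $H$ contains one of the $J_i$ with $i<r$. We have
\[
K_0=\{y_0\in\Theta_{r_0+1}\},\qquad K_j=\{y_j\in\Theta_{r_j}\}=\{y_{j-1}\in\tH\}\quad(j\geq1),
\]
where $\tH=\bigcup_{r\geq1}\xi_r(\Theta_r)$. The effective size of the hole is $\ve=\mu_Y(\tH)$.

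\begin{Lem}\label{lem:geom}
We have $\ve\approx\min\{v,|H|v^{-\gamma}\}$, $m_\alpha(K_0)\lesssim\ve^{1-\alpha}$, $m(K_0)\lesssim\ve$, and
\begin{equation}\label{eq:short}
P^i1_{\tH}\lesssim\ve+2^{-i}\qquad(i\geq1).
\end{equation}
There is $c_0>0$ such that $[0,c_0\ve)$ is disjoint from $H$, while $[\frac12,\frac12+c_0\ve)$ is disjoint from $H$ if $\chi=1$ and contained in $H$ if $\chi=0$.
\end{Lem}

\begin{proof}
By \eqref{eq:class}, $u\approx v$. Hence every $J_i$ that meets $H$ has $i+1\approx v^{-\gamma}$ and $|J_i|\approx v^{1+\gamma}$. Let $\phi=\min\{1,|H|v^{-1-\gamma}\}$. By (F1), $|\Theta_r|\lesssim\phi$ for all $r$. Also, $\Theta_r$ is empty if $r$ does not exceed the smallest such $i$, and $|\Theta_r|\approx\phi$ if $r$ exceeds the largest. Thus $\ve\approx\sum_rr^{-1-\beta}|\Theta_r|\approx v\phi$. Likewise $m_\alpha(K_0)\lesssim v^{1-\alpha}\phi\lesssim\ve^{1-\alpha}$, and $\alpha=0$ gives the bound for $m$.

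By (F1), $P^i1_{\tH}$ is at most a multiple of the total measure of the $i$-letter cylinders that meet $\tH$. At most four cylinders with $i-1$ letters meet $\Theta_r$ without being contained in it. That total measure is therefore $\lesssim\sum_rm[r](|\Theta_r|+2^{-i})$, which gives \eqref{eq:short}.

The last assertion follows from \eqref{eq:class}, because $\ve\lesssim u$, and because $\ve\approx|H|$ when $v>\frac12$.
\end{proof}

In particular $|H|\lesssim\ve\lesssim|H|^{1/(1+\gamma)}$. We now assume that $\ve$ is small, and $o(1)$ refers to $\ve\to0$. Let $n_H$ be the least $n$ with $a_n\leq c_0\ve$. Then
\begin{equation}\label{eq:tauN}
n_H\lesssim\ve^{-\gamma},\qquad t_N-n_H\leq\tau\leq t_N,\qquad \{R>n_H\}\subset[\tfrac12,\tfrac12+c_0\ve).
\end{equation}

We approximate both the hole and the density by cylinders. Put
\[
\ell=\lceil\log^2(1/\ve)\rceil,\qquad k_1=\ve^{-1}\log^{3/2}(1/\ve).
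\]
Define $K_j'\subset K_j$ and $N'\geq N$ by replacing each $\Theta_r$ with the union of the $\ell$-letter cylinders that it contains. Then $K_j'$ depends only on $r_j,\dots,r_{j+\ell}$. Moreover, $K_j\setminus K_j'$ is contained in an event of $\F_{j+\ell}$ whose measure is $\lesssim2^{-\ell}$, for each of the measures of Lemma~\ref{lem:mix}. Thus
\begin{equation}\label{eq:NN}
m_\alpha(N\leq k<N')\lesssim(k+1)2^{-\ell}.
\end{equation}
For $k\leq k_1$, the right side is smaller than any power of $\ve$, even after multiplication by $e^{C\ve k}$.

Let $f_-\leq f\leq f_+$ be obtained by replacing $x^\alpha f(x)$ with its infimum and its supremum on each atom of $\F_\ell$. Since $f$ is continuous almost everywhere, $\int f_\pm\,dm\to1$ by dominated convergence. On each atom of $\F_\ell$, the measures $\mu_{f_\pm}$ are multiples of $m_\alpha$, so Lemma~\ref{lem:mix} applies to them when $k\geq\ell$.

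Let $E_{i,k}$ be the event that none of $K_i',\dots,K_k'$ occurs. Put $q_k=\mu_Y(E_{1,k})$, with $q_k=1$ for $k\leq0$.

\begin{Lem}\label{lem:N}
There is $\rho=\rho(H)\approx\ve$ with the following properties.
\begin{enumerate}
\item[(a)] $q_{k+1}=q_k(1+O(\ve))$ for all $k$, and $q_k=e^{-\rho k}(1+O(\ve^{1/3}))$ for $0\leq k\leq k_1$.
\item[(b)] $\pi_k\lesssim q_k\lesssim e^{-\rho k/2}$ for all $k\geq0$.
\item[(c)] Uniformly in $k\geq0$, $m(N'>k)=q_k(1+O(\ve^{1/3}))$ and $\mu_{f_\pm}(N'>k)=q_k(1+o(1))$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $E_{1,k-\ell}\in\F_k$, Lemma~\ref{lem:mix} gives
\[
q_k-q_{k+1}\leq\mu_Y(E_{1,k-\ell}\cap K_{k+1})\leq C\ve\,q_{k-\ell}.
\]
As $(1-2C\ve)^\ell\geq\frac12$, induction on $k$ yields $q_{k+1}\geq(1-2C\ve)q_k$.

Let $n=\lceil\ve^{-1/2}\rceil$ and $X=\sum_{j=1}^n1_{K_j'}$. Under $\mu_Y$, the mean of $X$ is $\approx n\ve$. By \eqref{eq:short}, $\mu_Y(K_j\cap K_{j+i})\lesssim\ve(\ve+2^{-i})$, so the second moment of $X$ is $\lesssim n\ve$. The union bound and the Cauchy--Schwarz inequality give $1-q_n=\mu_Y(X>0)\approx n\ve$. Define $\rho$ by $e^{-\rho(n+2\ell)}=q_n$. Then $\rho\approx\ve$.

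The event $E_{1,k}$ belongs to $\F_{k+\ell}$, and $E_{k+2\ell+1,k+2\ell+n}$ is determined by $y_{k+2\ell}$. By Lemma~\ref{lem:mix}, their intersection has measure $q_kq_n(1+O(\theta^\ell))$. It exceeds $q_{k+2\ell+n}$ by at most $q_k-q_{k+2\ell}=O(\ell\ve)q_k$. Hence $q_{k+2\ell+n}=q_kq_n(1+O(\ell\ve))$. Iterating,
\[
q_k=\exp\big(-\rho k+O(\ve^{1/2}+k\ell\ve^{3/2})\big)\qquad(k\geq0).
\]
This proves (a) and the second inequality in (b). An admissible cylinder with $k$ letters is contained in $E_{1,k-\ell}$, so $\pi_k\lesssim q_{k-\ell}\lesssim q_k$.

For (c), let $\mu$ be one of $m,\mu_{f_-},\mu_{f_+}$. Lemma~\ref{lem:mix}, applied to $I\in\F_\ell$, gives
\[
\mu(E_{2\ell+1,k})=\mu(I)\,q_{k-2\ell}\,(1+O(\theta^\ell)).
\]
The set $E_{2\ell+1,k}\setminus\{N'>k\}$ is contained in $E_{3\ell+1,k}\cap\bigcup_{j\leq2\ell}K_j'$, and the union belongs to $\F_{3\ell}$. Its measure is therefore $\lesssim(\mu(K_0)+\ell\ve)\,q_{k-3\ell}$. We conclude with (a) and Lemma~\ref{lem:geom}.
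\end{proof}

\subsection{Long excursions and the mean escape time}

We first show that, once the long letters are removed, the return times add up almost deterministically. Let $\kappa>0$ satisfy $(1-2\kappa)\min\{\beta,2\}>1$. For $L\geq2$, put
\[
M=L^{1-2\kappa},\qquad D=L^{1-\kappa},\qquad \bar r_j=r_j1_{\{r_j\leq M\}}.
\]
Let $B_L$ be the set on which $|\sum_{j=0}^k\bar r_j-k\bR|>D$ for some $k\leq L\log^2L$. We write $O(L^{-\infty})$ for a quantity that is $O(L^{-a})$ for every $a$.

\begin{Lem}\label{lem:conc}
$m_\alpha(B_L)=O(L^{-\infty})$.
\end{Lem}

\begin{proof}
Choose $\beta'<\min\{\beta,2\}$ with $(1-2\kappa)\beta'>1$. Then $\int R^{\beta'}d\mu_Y<+\infty$ and $L\log^2L\lesssim M^{\beta'}$. For $k\leq L\log^2L$, it follows that
\[
k\int\bar r_1^{\,2}\,d\mu_Y\lesssim M^2,\qquad k\Big(\bR-\int\bar r_1\,d\mu_Y\Big)\lesssim M.
\]
Split $\{1,\dots,k\}$ into its residue classes modulo $d=\lceil\log^2L\rceil$. By Lemma~\ref{lem:mix}, the joint law under $m_\alpha$ of the letters in one class is at most $C(1+C\theta^{d-1})^k\lesssim1$ times the law of independent copies of $R$ under $\mu_Y$.

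Bernstein's inequality states that a sum of independent centered variables, bounded by $M$ and with total variance at most $V$, exceeds $x$ in modulus with probability at most $2\exp(-x^2/(2V+2Mx/3))$. Take $x=D/(2d)$. The centered sum over one class then exceeds $x$ with probability $\lesssim\exp(-cL^\kappa/d)$. The term $\bar r_0$ and the error in the centering are $O(M)=o(D)$. A union bound over the classes and over $k$ concludes the proof.
\end{proof}

The probability of meeting a long letter before escape is governed by
\[
W(s)=s^{-b}+\chi\,\ve^{-1}s^{-\beta}.
\]

\begin{Lem}\label{lem:long}
For $s\geq n_H$ and $k\geq0$,
\begin{align}
m_\alpha\big(N\geq k\text{ and }r_j>s\text{ for some }j\leq N\big)&\lesssim W(s)\,e^{-\rho k/4},\label{eq:one}\\
m_\alpha\big(r_i>s\text{ and }r_j>s\text{ for some }i<j\leq N\big)&\lesssim W(s)^2.\label{eq:two}
\end{align}
\end{Lem}

\begin{proof}
If $1\leq j\leq N$, then $y_{j-1}\notin H$. When $\chi=0$, \eqref{eq:tauN} then forces $r_j\leq n_H$, so only $j=0$ can contribute.

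In general, every block of $(r_1,\dots,r_{N-1})$ is admissible. Up to a constant, the contribution of the index $j$ to \eqref{eq:one} is thus at most $s^{-b}\pi_{k-1}$ if $j=0$, at most $s^{-\beta}\pi_{j-1}\pi_{k-1-j}$ if $1\leq j<k$, and at most $s^{-\beta}\pi_{j-1}$ if $j\geq\max\{1,k\}$. By Lemma~\ref{lem:N}(b), the sum is $\lesssim W(s)(1+\ve k)e^{-\rho k/2}$.

Similarly, the pair $(i,j)$ contributes to \eqref{eq:two} at most $s^{-b-\beta}\pi_{j-1}$ if $i=0$, and at most $s^{-2\beta}\pi_{i-1}\pi_{j-i-1}$ otherwise. It remains to use $\sum_k\pi_k\lesssim1/\ve$.
\end{proof}

Since $\lambda t$ will be unbounded, we need to identify $\lambda$ with an error term.

\begin{Lem}\label{lem:lambda}
There is $c>0$ such that $\lambda=(\rho/\bR)(1+O(\ve^c))$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:N}, \eqref{eq:NN} and $m(N>k)\lesssim\pi_k$,
\[
\int N\,dm=\rho^{-1}\big(1+O(\ve^{1/3})\big),\qquad \int N^2\,dm\lesssim\ve^{-2}.
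\]
Fix $\kappa$ and take $L=1/\ve$. The set $B_L\cup\{N>L\log^2L\}$ has measure $O(L^{-\infty})$. On this set $|\sum_{j\leq N}\bar r_j-N\bR|\lesssim(N+1)M$, and elsewhere this difference is at most $D$. By Cauchy--Schwarz its integral is $O(D)$. The remaining letters contribute
\[
\int\sum_{j\leq N}(r_j-\bar r_j)\,dm\lesssim\int r_0\,dm+\sum_{j\geq1}\pi_{j-1}\int_{\{R>M\}}R\,dm\lesssim1+\ve^{-1}M^{1-\beta}.
\]
With \eqref{eq:tauN}, we get $\int\tau\,dm=\bR\int N\,dm+O(\ve^{-\gamma}+D+\ve^{-1}M^{1-\beta})$.
\end{proof}

\subsection{Properties of the function $G$}

Bounds on densities in this subsection hold almost everywhere. Let $V_H=[\frac12,\frac12+c_0\ve)$. If $\chi=0$, then $G$ vanishes on $V_H$.

\begin{Lem}\label{lem:G}
We have $G\lesssim1/\ve$ on $Y$. If $\chi=1$ and $\ve$ is small enough, then $G\gtrsim1/\ve$ on $V_H$. If $\chi=1$ and $H$ shrinks to $z\notin\bigcup_{k\geq1}T^{-k}\{\frac12\}$, then $\lambda G\to h(\frac12)$ uniformly on $V_H$.
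\end{Lem}

\begin{proof}
Let $G_j$ be the density of $(y_j)_*(\mu_f|_{\{N>j\}})$. Then $G=\sum_jG_j$ on $Y$, and $G_j\lesssim\pi_j$. This gives the upper bound. It also shows that the indices $j<3\ell$ and $j>k_1$ contribute $o(1/\ve)$.

For $3\ell\leq j\leq k_1$, let $G_j'\geq G_j$ be the density of $y_j$ on the event $\{N'>j-2\ell\}$, which belongs to $\F_{j-\ell}$. Comparing $f$ with $f_\pm$ and using Lemmas~\ref{lem:mix} and~\ref{lem:N}, we find $G_j'=q_jh_Y(1+o(1))$.

The difference $G_j'-G_j$ comes from the points with $N'>j-2\ell$ and $N=i\leq j$. If $i\leq j-2\ell$, they belong to $K_i\setminus K_i'$ and contribute $\lesssim2^{-\ell}$. If $i>j-2\ell$, they belong to $\{N'>j-3\ell\}\in\F_{i-1}$ and satisfy $y_{i-1}\in\tH$, so they contribute $\lesssim q_jP^{j-i+1}1_{\tH}$. We sum over $i$ and $j$, and use Lemma~\ref{lem:lambda} and $h_Y=\bR h$. The result is that, uniformly on $Y$,
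\begin{equation}\label{eq:G}
\lambda G=h+o(1)+O(\Delta),\qquad \Delta=\sum_{i=1}^{2\ell}P^i1_{\tH}.
\end{equation}

Suppose now that $H$ shrinks to $z$, that $y_*\in Y$, and that $z\notin\bigcup_{k\geq1}T^{-k}\{y_*\}$. We claim that $\Delta\to0$ uniformly on any intervals $V\subset Y\setminus H$ that shrink to $y_*$. By \eqref{eq:short}, the terms with $i>i_0$ add up to $O(\ell\ve+2^{-i_0})$, so it suffices to treat a fixed $i$. We have
\[
P^i1_{\tH}(y)\lesssim\sum_wm[w]\,1_{\tH}(\xi_wy),
\]
where $w$ runs over the words with $i$ letters. For a fixed $w$, the intervals $T^s\xi_wV$ with $1\leq s<|w|$ shrink to preimages of $y_*$. They are therefore eventually disjoint from $H$, as is $V$ itself. So each term eventually vanishes on $V$, and the claim follows by dominated convergence. By \eqref{eq:G}, $\lambda G\to h(y_*)$ uniformly on $V$. Taking $y_*=\frac12$ proves the last assertion.

By compactness, it is enough to prove the lower bound along a sequence of holes that shrink to a point $z$. Only the case where $z$ is a preimage of $\frac12$ remains. The orbit of $z$ visits $\frac12$ just once, so it misses one of the two preimages $\frac34$ and $a_1$ of $\frac12$. In the first case, apply the claim to $T_R^{-1}V_H$. In the second, apply it to $T_R^{-1}T_L^{-1}V_H$, and note that $T_L^{-1}V_H$ is eventually disjoint from $H$. Since $G=1_{I\setminus H}(f+\Lp G)$ and $T'\leq3$, we have $G(Tx)\geq G(x)/3$ whenever $Tx\notin H$. In both cases it follows that $\lambda G\geq\frac19\inf_Yh-o(1)$ on $V_H$.
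\end{proof}

\subsection{Proof of Theorems~\ref{thm:escape} and~\ref{thm:convergence}}

\emph{Holes of size bounded below.} Suppose that $|H|\geq c>0$. Then $u\geq\zeta c$, so $[0,a_{t+n})\subset\hI^t$ for a fixed $n$. Theorem~\ref{thm:fixed} gives, uniformly in such $H$,
\[
\mu_f(\hI^t)=\Phi(t)+O(t^{-1-b}),\qquad \Phi(t)\approx t^{-b},\qquad \nu_t([x_1,1))\to0 .
\]
Applied to $f=1$, it gives $\int\tau\,dm\lesssim1$, while $\int\tau\,dm\geq u$. Hence $\lambda\approx1$ and $p_H(t)\to0$. Both theorems follow for these holes.

\medskip\noindent
\emph{The estimates \eqref{eq:sizes} and \eqref{eq:exact}.} For small $\ve$ we have $\lambda\approx\ve$ by Lemma~\ref{lem:lambda}. If $t\gtrsim1/\ve$, then $a_t=o(\ve)$, so $T_R^{-1}[0,a_t)\subset V_H$. The two estimates now follow from \eqref{eq:order}, \eqref{eq:spacing} and Lemmas~\ref{lem:geom} and~\ref{lem:G}.

\medskip
It remains to prove the two limits along an arbitrary sequence of pairs $(H,t)$ with $t\to+\infty$ and $\ve\to0$. We may pass to subsequences freely. Write $S=S_H(t)$.

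Suppose first that $\ve t\to0$. Then $(1-e^{-\lambda t})\Phi(t)\lesssim\ve t\,(t^{-b}+\ve^{-1}t^{-\beta})\to0$, so $S\to1$ and $p_H(t)\to1$. By \eqref{eq:tauN} and $N\leq t_N$,
\[
\mu_f(\tau\leq t)\leq\mu_f(N\leq t+n_H)\lesssim\ve^{1-\alpha}+\ve(t+n_H)\to0 .
\]
By (F3), $g_t\to h$ in $L^1$, and we are done.

From now on $\ve t$ is bounded below, and constants may depend on this bound. Put $b_0=\min\{b,\beta-1\}$. Then
\[
\Phi(t)\approx W(t),\qquad t^{-b}\leq W(t)\lesssim t^{-b_0},\qquad S\approx e^{-\lambda t}+W(t).
\]
We may assume that the whole sequence lies in one of two regimes:
\[
\text{(I)}\quad\lambda t\leq\tfrac12b_0\log t,\qquad\qquad\text{(II)}\quad\lambda t>\tfrac12b_0\log t .
\]
In regime (I), $e^{-\lambda t}\geq t^{-b_0/2}$ and $S\sim e^{-\lambda t}$. In regime (II), $S\sim e^{-\lambda t}+\Phi(t)$.

Fix $\eta\in(0,\frac14)$. We use Lemma~\ref{lem:conc} with $L=t$ and a small $\kappa$ that depends on $\eta$. Note that $n_H\lesssim t^\gamma=o(M)$ and that $W(M)\leq t^{2\kappa\beta}W(t)$. Require $4\kappa\beta<b_0$. Then
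\begin{equation}\label{eq:small}
W(M)^2=o(S)\ \text{ in both regimes},\qquad W(M)=o(S)\ \text{ in regime (I)}.
\end{equation}
In regime (II), $e^{-\rho\eta t/(4\bR)}\leq t^{-b_0\eta/10}$ eventually, by Lemma~\ref{lem:lambda}. Require also $2\kappa\beta<b_0\eta/10$. Then \eqref{eq:one} gives, in both regimes,
\begin{equation}\label{eq:mixed}
\mu_f\big(N\bR\geq\eta t\text{ and }r_j>M\text{ for some }j\leq N\big)=o(S).
\end{equation}

We shall also use that, whenever $k\bR=t+O(D)$,
\begin{equation}\label{eq:expo}
\mu_f(N>k)=e^{-\lambda t}+o(S),\qquad \mu_{f_\pm}(N'>k)=e^{-\lambda t}+o(S).
\end{equation}
Indeed, if $t\leq\ve^{-1}\log^{5/4}(1/\ve)$, then $k\leq k_1$ and $\ve D\to0$. Lemma~\ref{lem:lambda} gives $\rho k=\lambda t+o(1)$, and \eqref{eq:expo} follows from Lemma~\ref{lem:N} and \eqref{eq:NN}. Otherwise $\ve t/\log t\to+\infty$, and both the measures and $e^{-\lambda t}$ are $O(t^{-\infty})=o(S)$.

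\medskip\noindent
\emph{Step 1. Upper bound on the surviving mass.} Discard $B_t$, the set $\{N>t\log^2t\}$, and the set on which two of the letters $r_0,\dots,r_N$ exceed $M$. By Lemmas~\ref{lem:N} and~\ref{lem:conc}, \eqref{eq:two} and \eqref{eq:small}, we have discarded mass $o(S)$. On what remains,
\[
\tau\leq t_N\leq N\bR+D+r^*,
\]
where $r^*$ is the only letter exceeding $M$ among $r_0,\dots,r_N$, or $0$ if there is none. Thus $\tau>t$ implies either $N\bR>t-D$, or else $r^*>M$ and $N\bR+D+r^*>t$.

The first event has measure $e^{-\lambda t}+o(S)$ by \eqref{eq:expo}. In regime (I), the second has measure $o(S)$ by \eqref{eq:one} and \eqref{eq:small}. In regime (II), \eqref{eq:mixed} allows us to assume $N\bR<\eta t$, and then $r^*>s:=\lfloor(1-2\eta)t\rfloor$. The measure of this event is at most
\[
\sum_{j\geq0}\mu_f(N\geq j,\ r_j>s)=\mu_f([0,a_s))+\int_{\{R>s\}}G\,dm\leq\Phi(s-1).
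\]
Since $\Psi\lesssim x^{-\alpha}+\chi/\ve$ on $[0,c_0\ve)$, we have $\Phi(s-1)-\Phi(t)\lesssim\eta W(t)$. In both regimes, therefore,
\begin{equation}\label{eq:upper}
\int_Ig_t\,dm\leq\big(1+O(\eta)+o(1)\big)S .
\end{equation}

\medskip\noindent
\emph{Step 2. The regular part.} We prove that
\begin{equation}\label{eq:regular}
\int_I\big(e^{-\lambda t}h-g_t\big)_+\,dm=o(S).
\end{equation}
Put $k=\lfloor(t-2D)/\bR\rfloor$ and $k'=\lceil(t+2D)/\bR\rceil$. Consider the event
\[
Z=\{N'>k-\ell\}\cap\{t_k\leq t-D\}\in\F_k .
\]
Outside $B_t$, if no letter up to $r_k$ exceeds $M$, then $t_k\leq k\bR+D\leq t-D$. By \eqref{eq:mixed} and \eqref{eq:expo}, it follows that $\mu_f(Z)=e^{-\lambda t}+o(S)$. Also $\mu_{f_+}(Z)-\mu_{f_-}(Z)=o(S)$ by \eqref{eq:expo}, so $\mu_{f_-}(Z)=e^{-\lambda t}+o(S)$.

Outside $B_t$ we have $t_{k'}\geq t+D>t+n_H$. There, $N>k'$ implies $\tau>t$ by \eqref{eq:tauN}. Hence
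\[
\mu_f(Z\setminus\hI^t)\leq\mu_f(B_t)+\mu_f(N'>k-\ell)-\mu_f(N>k')=o(S).
\]

Let $A\subset Z$ be an atom of $\F_k$. The time $t_k$ is constant on $A$. Since $k\geq\ell$, the function $\Lp^{t_k}(f_-1_A)$ is $\mu_{f_-}(A)$ times a probability density carried by $Y$, with a uniform Lipschitz constant there. These densities lie in a compact subset of $L^1$, and $t-t_k\geq D\to+\infty$. Applying (F3) and summing over the atoms gives
\[
\big|\Lp^t(f_-1_Z)-\mu_{f_-}(Z)\,h\big|_{L^1}=o(S).
\]
Since $g_t\geq\Lp^t(f_-1_Z)-\Lp^t(f1_{Z\setminus\hI^t})$, this proves \eqref{eq:regular}.

\medskip\noindent
\emph{Step 3. The singular part.} We find $x_t\to0$ such that
\begin{equation}\label{eq:singular}
\int_0^{x_t}g_t\,dm\geq S-e^{-\lambda t}-\big(O(\eta)+o(1)\big)S .
\end{equation}
In regime (I), take $x_t=0$. In regime (II), take $x_t=a_n$ with $n=\lceil\eta t\rceil$. Eventually $n\geq n_H$, so $[0,a_n)$ is disjoint from $H$. An orbit that is in $[0,a_{t+n})$ at some time not exceeding $t$ remains in $[0,a_n)$ until time $t$. Decomposing according to the last visit to $Y$, we obtain
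\[
\int_0^{a_n}g_t\,dm\geq\mu_f([0,a_{t+n}))+\sum_{k<t}\int_{T_R^{-1}[0,a_{t+n})}g_k\,dm\geq\Phi(t+n)-\chi\,a_t\sup_Y\sum_{k\geq t}g_k .
\]
As in Step 1, $\Phi(t)-\Phi(t+n)\lesssim\eta W(t)$. By \eqref{eq:words} and Markov's inequality applied to $r_1+\dots+r_j$,
\[
\sup_Y\sum_{k\geq t}g_k\lesssim\sum_{j\geq0}\min\{\pi_j,\ m_\alpha(t_j\geq t)\}\lesssim\sum_{j\geq0}\min\Big\{e^{-\rho j/2},\ t^{-b}+\frac jt\Big\}.
\]
For any $Q>0$, the terms with $j>Q/\ve$ add up to $O(e^{-cQ}/\ve)$. The other terms tend to $0$ uniformly, because $\ve t\to+\infty$. The sum is therefore $o(1/\ve)$, and its product with $\chi a_t$ is $o(W(t))$. Since $S-e^{-\lambda t}\leq\Phi(t)$, this proves \eqref{eq:singular}.

\medskip\noindent
\emph{Conclusion.} As $\musrb([0,x_t))\to0$, \eqref{eq:regular} gives $\int_{x_t}^1g_t\,dm\geq e^{-\lambda t}-o(S)$. Together with \eqref{eq:singular} and \eqref{eq:upper}, this yields
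\[
\mu_f(\hI^t)=\big(1+O(\eta)+o(1)\big)S .
\]
Subtracting \eqref{eq:singular} from \eqref{eq:upper} gives $\int_{x_t}^1(g_t-e^{-\lambda t}h)\,dm\leq(O(\eta)+o(1))S$. With \eqref{eq:regular}, we conclude that
\[
\int_{x_t}^1\big|g_t-e^{-\lambda t}h\big|\,dm\leq\big(O(\eta)+o(1)\big)S .
\]
The constants in $O(\eta)$ do not depend on $\eta$, which is arbitrary. This proves the two limits. The weak convergence in Theorem~\ref{thm:convergence} follows because $\nu_t$ is a probability and $x_1$ is arbitrarily small. \qed

\subsection{The cutoff - proof of Corollary~\ref{cor:cutoff}}\label{sec:cor}

Write $p=p_H(t)$, so that $(1-p)/p=(e^{\lambda t}-1)\Phi(t)$. If $\lambda t\leq1$, Lemma~\ref{lem:G} bounds this by a multiple of $t^{-b}+t^{1-\beta}$, which tends to $0$. If $\lambda t\geq1$, then \eqref{eq:sizes} gives
\[
(\lambda t)^{-\beta}e^{\lambda t}\lambda^{b_*}\lesssim\frac{1-p}p\lesssim e^{\lambda t}\lambda^{b_*}.
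\]
Thus $p\to1$ in the first case of (a), and $p\to0$ in the second. Theorem~\ref{thm:convergence} gives (a). Note that convergence of probability densities to $h$ in $L^1([x_1,1))$, for every $x_1$, implies convergence in $L^1(I)$.

In (b) we have $b>\beta-1$, so the first term of \eqref{eq:exact} is negligible. Since $\gamma t\sim(1-\gamma)\Lambda/\lambda$,
\[
\Phi(t)\sim\tfrac14h(\tfrac12)(1-\gamma)^{-\beta}\,\lambda^{\beta-1}\Lambda^{-\beta},\qquad e^{-\lambda t}\sim e^{-s}\,\lambda^{\beta-1}\Lambda^{-\beta}.
\]
The ratio of these two quantities gives the limit of $(1-p)/p$. \qed

\subsection{Holes without interior - proof of Proposition~\ref{pro:counter}}

We remove almost invariant sets from an interval, as in the usual constructions of slow convergence with Rokhlin towers. Write $\mu=\musrb$, and write $\tau_B$ for the hitting time of a set $B$. Start with $H_0=[\frac58,\frac78]$, $d_1=\mu(H_0)/8$ and $n_0=0$. We construct open sets $V_k$ with $\mu(V_k)\leq2d_k$, where $d_{k+1}\leq d_k/2$, and put $H_k=H_{k-1}\setminus V_k$. All the $H_k$, and $H=\bigcap_kH_k$, are then compact and have positive measure.

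Given $H_{k-1}$ and $d_k$, ergodicity provides $s_k$ with $\mu(\tau_{H_{k-1}}>s_k)\leq d_k/k$. Put $d_{k+1}=d_k/(4k(s_k+1))$. Choose $n_k>\max\{s_k,n_{k-1}\}$ such that $e_t\leq d_{k+1}/2$ for all $t\geq n_k$.

Let $B$ be an interval with $0<\mu(B)\leq d_k/(2k(n_k+1))$, and let $n$ be the least integer with $\mu(\tau_B\leq n)\geq d_k$. The set $\{\tau_B\leq n\}$ is a finite union of intervals, and we let $V_k$ be its interior. Since $\mu(\tau_B=i)\leq\mu(B)$ for each $i$, we have $d_k\leq\mu(V_k)\leq d_k+\mu(B)$. Up to a null set, $Z_k=\bigcap_{i\leq n_k}T^{-i}V_k$ contains $\{n_k<\tau_B\leq n\}$. Hence $\mu(Z_k)\geq d_k(1-\frac1{2k})$.

As $\mu(B)\to0$, we have $\mu(V_k\triangle T^{-1}V_k)\to0$ and $\mu(V_k\setminus Z_k)\to0$. Every weak limit point of $1_{Z_k}$ in $L^2(\mu)$ is then invariant, and so equals the constant $d_k$. We may therefore choose $B$ so small that $T^{n_k}_*(\mu|_{Z_k})/\mu(Z_k)$ is within $1/k$ of $\mu$, in a fixed metric for weak convergence. This completes the construction.

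For the hole $H$ we have $Z_k\subset\hI^{n_k}$. Thus $\mu(\hI^t)\geq d_k/2\geq e_t$ for $n_{k-1}\leq t\leq n_k$ and $k\geq2$. On the other hand, a point of $\hI^{n_k}$ either avoids $H_{k-1}$ up to time $s_k$, or visits $\bigcup_{j\geq k}V_j$ by that time. Hence
\[
\mu(\hI^{n_k})\leq\frac{d_k}k+\big(d_k+(s_k+1)\mu(B)\big)+4(s_k+1)d_{k+1}\leq d_k\Big(1+\frac3k\Big).
\]
It follows that $\mu(Z_k)/\mu(\hI^{n_k})\to1$, and so $\nu_{n_k}\to\mu$. \qed

\end{document}
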